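\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\VEV#1{\left\langle #1\right\rangle}
\def\Bh{\hat B}
\begin{document}

\title{Natural Suppression of Both Higgsino-Mediated and Gauge-Mediated Proton Decay in Supersymmetric SO(10)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known natural mechanisms for removing higgsino-mediated proton decay from four-dimensional SUSY $SO(10)$ leave the dimension 6 operators due to gauge boson exchange. We show that these can also be removed without fine-tuning. A missing VEV and a sliding singlet, whose effect is carried to the families by a flavor symmetry, put the left-handed and right-handed quarks exactly into different 16's. We give a model with one adjoint and the most general superpotential allowed by its symmetries. For an open set of couplings its massless spectrum is that of the MSSM. With canonical kinetic terms, no baryon-violating operator of dimension 5 or 6 arises at tree level. Loops and non-minimal kinetic terms give an amplitude that is effectively of dimension 8, of order $m^2/M_{GUT}^4$, where $m$ is the mass of three complete vector-like families. The threshold uncertainty in $\sin^2\theta_W$ is comparable to that of the Babu--Barr model.
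\end{abstract}

\section*{1. Introduction}

The gauge couplings of the minimal supersymmetric standard model (MSSM) meet near $2\times10^{16}$ GeV. This is still the best quantitative hint that $G_S=SU(3)\times SU(2)\times U(1)$ lies in a simple group. Such a group normally brings proton decay with it. Colored higgsino exchange gives dimension 5 operators, and the exchange of superheavy bosons gives dimension 6 operators:
\begin{equation}
\frac{1}{M}\int d^2\theta\,\big(QQQ\ell,\;u^cu^cd^ce^c\big),\qquad
\frac{1}{M^2}\int d^4\theta\,\big(QQu^{c\dagger}e^{c\dagger},\;Q\ell\, u^{c\dagger}d^{c\dagger}\big).
\end{equation}
Neither kind has been seen.$^1$

Babu and Barr$^2$ asked two things of a mechanism that suppresses proton decay. It should need no fine-tuning, and it should leave $\sin^2\theta_W$ a prediction. Building on the Dimopoulos--Wilczek mechanism,$^3$ they showed that in $SO(10)$ the higgsino-mediated operators can be removed on these terms, so that proton decay begins at dimension 6. Their three adjoints were later reduced to two$^4$ and then to one.$^5$ Other models protect doublet-triplet splitting to all orders while keeping a small dimension 5 amplitude,$^6$ or decouple the color triplets from matter.$^7$ In all of these the gauge bosons still mediate proton decay.

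Gauge boson exchange is harmless if the light fields that it would connect lie in different multiplets. This can be arranged with extra dimensions,$^8$ or when $G_S$ is not contained in a simple group.$^9$ With a simple group in four dimensions it is harder. Berezhiani, Gogoladze and Kobakhidze$^{10}$ sketched an $SU(5)$ scheme that assumes special VEVs for reducible $24+1$ fields, without deriving them from a potential. The closest result we know is the non-supersymmetric $SU(5)$ model of Fornal and Grinstein.$^{11}$ It has no tree-level proton decay provided three relations among its parameters are imposed, in addition to the doublet-triplet tuning.

The difficulty can be seen in a simple example. For each family take two 16's, $\psi$ and $\Psi$, and a $\overline{16}$, $\bar\chi$. Let an adjoint have a VEV along $T\equiv2I_{3R}$, so that one can write the mass terms
\begin{equation}
\bar\chi\,(m_1T\psi+m_2\Psi).
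\end{equation}
The light $Q$ and $\ell$ lie entirely in $\psi$. The light $u^c,d^c,e^c$ have a component $\delta=|m_2|/(|m_1|^2+|m_2|^2)^{1/2}$ in $\psi$, and the gauge-mediated amplitude is proportional to $\delta^2$. But $\delta$ is also the ratio of the heavy doublet and heavy singlet masses. With three families this shifts $\sin^2\theta_W$ by $(3\alpha/\pi)\ln(1/\delta)$. In the language of ref.~2, eq.~(2) gives only a weak suppression. For a strong suppression, $m_2$ must vanish on the weak singlets and remain large on the doublets.

We show that this can happen naturally. We construct a model that has the following properties in the supersymmetric limit, when every superpotential term allowed by its symmetries is included.

\begin{itemize}
\item[(a)] For an open set of couplings there is a vacuum with gauge group $G_S$ whose massless chiral fields are exactly those of the MSSM. The three Yukawa matrices of the charged fermions are unconstrained.
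\item[(b)] No baryon-violating superpotential operator of dimension 6 or less arises at any order of perturbation theory. With canonical kinetic terms, no baryon-violating operator of dimension 6 or less, of any kind, arises at tree level.
\item[(c)] For any K\"ahler potential and at every loop order, the $D$-terms in eq.~(1) have coefficients $O(m^2/M^4)$, up to logarithms, as $m/M\to0$. Here $m$ is the mass scale of three complete vector-like families, set by singlet VEVs, and $M$ is the scale of the other superheavy fields.
\end{itemize}

Section 2 explains the mechanism. Section 3 gives the model and, with Appendix A, establishes (a). Sections 4 and 5 establish (b) and (c). Section 6 contains our conclusions, including the costs of the construction. Threshold corrections are computed in Appendix B.

\section*{2. Splitting the Families in SUSY SO(10)}

On a 16, the generator $T$ is $0$ on $Q$ and $\ell$, $-1$ on $u^c$ and $\nu^c$, and $+1$ on $d^c$ and $e^c$. We call the components with $T=0$ the $L$ part and the others the $R$ part. The same labels are used for the conjugate components of a $\overline{16}$. The gauge bosons that cause proton decay connect the $L$ and $R$ parts of one multiplet.

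Let the adjoint have the VEV
\begin{equation}
\VEV{A}=a\,T,
\end{equation}
and let $h(A)$ be any $16\times16$ matrix built covariantly from $A$. At this VEV, $h$ commutes with $SU(4)\times SU(2)_L\times U(1)_R$. Under that group the 16 has three inequivalent pieces, labelled by $T$, so $h$ is a function of $T$. An $SU(2)_R$ rotation by $\pi$ reverses both $\VEV A$ and $T$. Therefore, to all orders in $a$,
\begin{equation}
h=h_0(1-T^2)+h_1T^2\quad(h\ \text{even in }A),\qquad
h=h_1T\quad(h\ \text{odd in }A).
\end{equation}

An odd function thus vanishes on the $L$ part automatically. An even function can be made to vanish on the $R$ part by a sliding singlet,$^{12}$ if it acts on a spinor whose $\nu^c$ component has a VEV. This was noticed in ref.~5, where it was applied to Higgs fields. It cannot be applied directly to a family, since superlarge sneutrino VEVs would break matter parity.

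Our proposal is to put the three families $\Psi_i$ and the spinor Higgs field $\Psi_0$ into one quartet $\Psi_\alpha$ of a flavor group $O(4)$. The symmetry then passes the sliding condition from the Higgs field to the families. (A custodial symmetry was used in a related way to keep Higgs doublets light in ref.~13.) Consider
\begin{equation}
W_{\rm split}=\bar\chi\cdot\big[\rho_1f_1(A)+\rho_2f_2(A)\big]\Psi
+\sigma\,(\phi^j\!\cdot\bar\chi)\,g_{jk}(A)\,\psi_k .
\end{equation}
A dot denotes the $O(4)$ contraction, $i,j,k=1,2,3$, and the cutoff $M_*$ is set to 1. The functions $f_{1,2}$ are even and the $g_{jk}$ are odd. The fields $\rho_{1,2}$ and $\sigma$ are singlets, and the $\phi^j$ are flavor quartets with $\VEV{\phi^j_0}=0$.

When the $\nu^c$ component of $\Psi_0$ has a VEV, the equation $F_{\bar\chi_0}=0$ adjusts $\rho_1/\rho_2$ until the bracket in eq.~(5) vanishes on $\nu^c$. By eq.~(4) it then vanishes on the whole $R$ part. The family mass terms become
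\begin{equation}
m_L\,\bar\chi_i(1-T^2)\Psi_i+(m_R)_{ik}\,\bar\chi_i\,T\,\psi_k .
\end{equation}
If $m_L\ne0$ and $\det m_R\neq0$, then $\bar\chi_L$ pairs with $\Psi_L$ and $\bar\chi_R$ pairs with $\psi_R$. The massless fields are
\begin{equation}
Q,\ \ell\ \in\ \psi_k,\qquad\qquad u^c,\ d^c,\ e^c\ \in\ \Psi_i ,
\end{equation}
with no admixture. (The $\nu^c$ in $\Psi_i$ will get mass elsewhere.) No small ratio of masses is needed. The heavy fields fill three complete vector-like families, and $m_L$ and $m_R$ are both cubic in the VEVs at lowest order.

It remains to show that a symmetry can enforce eqs.~(3) and (5) to all orders, keep one pair of Higgs doublets light, and allow every other field a mass.

\section*{3. A Complete Model}

The symmetry is
\[
SO(10)\times O(4)\times U(1)_q\times U(1)_F\times U(1)_N\times Z_2\times Z_2' ,
\]
with $G_S$ entirely inside $SO(10)$. The continuous factors are gauged. As usual for anomalous $U(1)$'s, we assume Green--Schwarz cancellation and treat the Fayet--Iliopoulos terms as constants.$^{14}$ The fields are listed in Table 1. Those of class I get VEVs, and those of class II do not. We use the signs of charges to exclude operators to all orders, as in ref.~6.

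\begin{table}[ht]
\centering\small
\begin{tabular}{c|l|cc|rrr|cc}
class & field & $SO(10)$ & $O(4)$ & $q$ & $F$ & $N$ & $Z_2$ & $Z_2'$\\ \hline
I & $A$ & 45 & 1 & 0 & 0 & 0 & $-$ & $+$\\
& $\Psi$ & 16 & 4 & 0 & $-1$ & 0 & $+$ & $+$\\
& $\bar C$ & $\overline{16}$ & 1 & 1 & 1 & 0 & $-$ & $+$\\
& $\phi^0$ & 1 & 4 & 1 & 0 & 0 & $+$ & $+$\\
& $\phi^{1,2,3}$ & 1 & 4 & 1 & 0 & 0 & $+$ & $-$\\
& $s_{0,1,2}$ & 1 & 1 & 1 & 0 & 0 & $+$ & $+$\\
& $z$ & 1 & 1 & 1 & 0 & 0 & $-$ & $+$\\
& $\rho_{1,2}$ & 1 & 1 & 0 & 0 & 1 & $+$ & $+$\\
& $\sigma$ & 1 & 1 & 1 & $-2$ & 1 & $-$ & $+$\\ \hline
II & $\psi_{1,2,3}$ & 16 & 1 & $-2$ & 1 & 0 & $+$ & $-$\\
& $\bar\chi$ & $\overline{16}$ & 4 & 0 & 1 & $-1$ & $+$ & $+$\\
& $E$ & 16 & 1 & $-1$ & $-1$ & 1 & $+$ & $+$\\
& $C'$ & 16 & 1 & $-2$ & $-1$ & 0 & $-$ & $+$\\
& $\bar C'$ & $\overline{16}$ & 1 & $-2$ & 1 & 0 & $+$ & $+$\\
& $H$ & 10 & 1 & 1 & 0 & 0 & $+$ & $+$\\
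& $D_1$ & 16 & 1 & $-2$ & 1 & 0 & $+$ & $+$\\
& $D_2$ & 16 & 1 & $-1$ & 1 & 0 & $+$ & $+$\\
& $\bar D_1$ & $\overline{16}$ & 1 & $-2$ & $-1$ & 0 & $-$ & $+$\\
& $\bar D_2$ & $\overline{16}$ & 1 & 1 & $-1$ & 0 & $-$ & $+$\\
& $S_{1,\dots,9}$ & 1 & 1 & $-2$ & 0 & 0 & $+$ & $+$\\
& $S'_{1,\dots,6}$ & 1 & 1 & $-2$ & 0 & 0 & $+$ & $-$\\
& $S_E$ & 1 & 1 & 0 & 0 & $-1$ & $-$ & $+$
\end{tabular}
\caption{Fields and charges. $E$ is the mass partner of $\bar\chi_0$. The pair $C',\bar C'$ aligns the adjoint and spinor VEVs, as in ref.~15. The $D$'s split the doublets in $H$ from the triplets. The $S$'s fix the remaining VEVs.}
\end{table}

The VEVs are those of eq.~(3), the $\nu^c$-like components $c$ and $\bar c$ of $\Psi_0$ and $\bar C$, the components $\phi^0_0$ and $\phi^j_i$, and the singlets $s,z,\rho,\sigma$. They preserve the product $P$ of $Z_2'$ with ${\rm diag}(1,-1,-1,-1)\in O(4)$. This is matter parity. The only $P$-odd fields charged under $G_S$ are in $\psi_i$, $\Psi_i$ and $\bar\chi_i$.

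It is useful to have one more sign, $\kappa$. It is $i^F$ times the central element of $SO(10)$ that equals $i$ on the 16. The $\kappa$-odd fields are $\psi$, $H$, $D_{1,2}$, $\bar D_{1,2}$ and $\sigma$.

All class I fields have $q\ge0$ and $N\geq0$. This gives five selection rules for the general superpotential $W$.

\begin{itemize}
\item[(i)] \emph{The terms with no class II field form an even function $w(A)$.} The charges $q$ and $N$ allow only $A$ and $\Psi$, and $F$ then excludes $\Psi$.

\item[(ii)] \emph{Every term containing $\sigma$, $\rho$ or $E$ contains $\bar\chi$ or $S_E$.} These are the only fields with $N<0$.

\item[(iii)] \emph{The terms whose only class II field is one $\bar\chi$ have the form of the first term of eq.~(5).} The charge $q$ allows only $A$, $\Psi$ and $\rho$ to accompany $\bar\chi$. Then $N$ requires one $\rho$, $F$ requires one $\Psi$, and $Z_2$ requires an even power of $A$. In particular, no flavor-breaking field can enter.

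\item[(iv)] \emph{The terms whose only class II fields are one $\bar\chi$ and one $\psi$ have the form of the second term of eq.~(5).} Here $N$ and $\kappa$ require one $\sigma$ and no $\rho$. The charge $q$ requires one further field with $q=1$, which by $Z_2'$ is a $\phi^j$. Finally $F$ excludes $\Psi$, and $Z_2$ requires an odd power of $A$.

\item[(v)] \emph{There is no term whose class II content is just $HH$, $H\bar D_2$, $HD_2$, $\bar\chi H$ or $\bar\chi D_2$. The pair $\bar D_2D_2$ occurs only with an odd function of $A$.} The pairs $HH$, $H\bar D_2$ and $\bar\chi H$ have $q>0$. The pair $HD_2$ has $q=0$ and needs exactly one $\Psi$, whose flavor index cannot be contracted. The pair $\bar\chi D_2$ needs a $\sigma$, after which $q=F=0$ and the index of $\bar\chi$ cannot be contracted. The pair $\bar D_2D_2$ has $q=F=N=0$ and is $Z_2$-odd.
\end{itemize}

With the class II fields set to zero, rule (i) reduces the $F$-terms of all class I fields to $\partial w/\partial A=0$. At $A=aT$ the gradient of $w$ is invariant under $SU(4)\times SU(2)_L\times U(1)_R$, and so points along $T$. This leaves one equation for $a$, and the form (3) is stable to all orders. The class II $F$-terms are solved in Appendix A. By rules (i), (iii) and (iv), eq.~(6) is the full mass matrix of the charged $P$-odd fields. Hence eq.~(7) is exact.

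Now consider the charged $P$-even fields. By rule (ii), the charged components of $E$ have mass terms only with $\bar\chi_0$. These two multiplets therefore pair up and can be deleted when counting zero modes. What remains does not involve $\sigma$, and separates into a $\kappa$-even and a $\kappa$-odd block. For the doublets and triplets of the $\kappa$-odd block, rule (v) and eq.~(4) give
\begin{equation}
\big(5_H,\;5_{\bar D_2},\;5_{\bar D_1}\big)
\begin{pmatrix}0&0&k\\ 0&m_3T&m_4\\ \bar k&\bar m_4&m_5\end{pmatrix}
\begin{pmatrix}\bar5_H\\ \bar5_{D_2}\\ \bar5_{D_1}\end{pmatrix}.
\end{equation}
The entries in the last row and column may differ for doublets and triplets. For triplets $T=1$, and the determinant is $-k\bar km_3$. For doublets $T=0$, and the rank is two. One pair of doublets is exactly massless, with $H_u$ in $(H,\bar D_2)$ and $H_d$ in $(H,D_2)$. By rule (v), restoring $\bar\chi_0$ and $E$ does not change these null vectors. This is a version of the known splitting of spinors by an $I_{3R}$ adjoint.$^{5,16}$ Appendix A shows that no other field is massless.

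The following Yukawa couplings are allowed, where $\Psi^j\equiv\phi^j\!\cdot\Psi$ and $C\equiv\phi^0\!\cdot\Psi$:
\begin{equation}
y_{kj}\,\psi_k\Psi^jH
+y'_{kj}\,s_0\,(\psi_kD_2)_{10}(\Psi^jC)_{10}
+y''_{kj}\,s_0\,(\psi_kC)_{10}(\Psi^jD_2)_{10}.
\end{equation}
Since $\VEV{\Psi^j}=0$, they affect neither the vacuum nor the superheavy masses. The first term contributes to all Dirac masses. In the other two, $\VEV C$ selects the $SU(5)$ $\bar5$ of the spinor paired with it. The second term therefore contributes only to $Qd^cH_d$, and the third only to $\ell e^cH_d$. Thus $Y_u$, $Y_d$ and $Y_e$ are independent matrices, which completes (a). The $\nu^c$ in $\Psi_i$ pair with the $S'$, and the allowed terms $s_0^4S'S'$ give neutrino masses by a double see-saw.

\section*{4. Suppressing Proton Decay at Tree Level}

Define
\begin{equation}
\Bh=\tfrac14\,\big[F+(B-L)\big],
\end{equation}
where $B-L$ is the $SO(10)$ generator. Obtaining baryon number from an external charge and a gauge generator is an old idea.$^{17}$ Here it has three consequences, which can be read from Table 1.

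First, $\Bh$ equals baryon number on all light fields. By eq.~(7) it is $\frac13$ on $Q$, $-\frac13$ on $u^c$ and $d^c$, and $0$ on $\ell$ and $e^c$. It also vanishes on the doublets in $H$, $D_2$ and $\bar D_2$ that make up $H_{u,d}$.

Second, every VEV has $\Bh=0$ except $\VEV\sigma$, which has $\Bh=-\frac12$. The legs of a superpotential vertex therefore carry total $\Bh=n/2\geq0$, where $n$ is the number of factors of $\VEV\sigma$.

Third, every color triplet in the theory has
\begin{equation}
\Bh=\tfrac13\quad\text{or}\quad-\tfrac16 .
\end{equation}
This includes gauge fields and the conjugates of antitriplets. Indeed, triplets in spinors have $F=\pm1$ and $B-L=\frac13$. Triplets in the 10 and the 45 have $F=0$ and $B-L=-\frac23$ or $\frac43$.

In this section the K\"ahler potential may be canonical, or any invariant function in which $\sigma$ enters only through $\sigma^\dagger\sigma$. Its vertices, including the gauge vertices, then conserve $\Bh$.

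Call $Q$, $u^{c\dagger}$ and $d^{c\dagger}$ quarks. Up to conjugation, a baryon-violating operator contains at least three quarks by color, and a fourth matter field by $P$. Suppose first that there are no other legs. This case covers all the operators of eq.~(1), with any number of derivatives.

A contact vertex has no $\bar\chi$ or $S_E$ leg. By rule (ii) it contains no $\VEV\sigma$, and so it conserves baryon number. Any other tree graph consists of two cubic vertices, one of which joins two quarks to a heavy triplet. By eq.~(11) the legs of this vertex have total $\Bh=1$ or $\frac12$. It must therefore be a superpotential vertex containing $\VEV\sigma$, and by rule (ii) its heavy leg is $\bar\chi$.

The class II fields of such a term are one $\bar\chi$ and at most two $\psi$'s. The charge $N$ allows only one $\sigma$, and $\kappa$ then requires exactly one $\psi$. But by rule (iv) this term contains no $\Psi$, so it has only one quark leg. The vertex does not exist. Thus \emph{no heavy field, whether gauge boson, Higgs boson or higgsino, has a cubic coupling to two light quarks}, and the four-point amplitudes vanish.

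The only other candidates of dimension 6 are superpotential terms with three quarks or antiquarks, a lepton and a Higgs doublet. The choice $QQQ$ is excluded by $SU(2)\times U(1)$. What is left is $q^cq^cq^c\ell H_{u,d}$, where $q^c=u^c,d^c$. These would come from tree graphs made of superpotential vertices.

In such a graph the three colored lines meet at one vertex, where each has $\Bh=-\frac13$ or $\frac16$. If all three are external they carry $\Bh=-1$. The other legs of the vertex are then $\ell$ and $H_{u,d}$, or one colorless heavy field with $\Bh\le\frac12$. The total is negative, which is impossible. Otherwise any colorless leg at the vertex is external, and a non-negative total requires two lines with $\Bh=\frac16$. Both are heavy, so one of them has absorbed $\ell$ and the other $H_{u,d}$.

The latter needs a vertex $q^cH_{u,d}\Phi$, where $\Phi$ is a heavy $P$-odd color triplet and weak doublet. The only such fields are in $\Psi_L$, with $\Bh=-\frac16$. This vertex would have total $\Bh=-\frac12$, so it does not exist either.

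Finally, we use the non-renormalization theorem.$^{18}$ To all orders of perturbation theory, the Wilsonian superpotential of the light fields is the tree-level one, and it does not depend on the K\"ahler potential. This completes (b). The argument includes operators induced directly at the cutoff, and it puts no condition on the color-triplet mass matrix.

\section*{5. Suppressing Proton Decay Beyond Tree Level}

Since $\VEV\sigma$ breaks $\Bh$, loops and $\sigma$-dependent kinetic terms can generate the $D$-terms of eq.~(1). We now allow an arbitrary K\"ahler potential. Let $\VEV\sigma$ and $\VEV{\rho_{1,2}}$ be of a common order $v\ll M$, with all couplings fixed. The family masses $m_L$ and $m_R$ are then of order $m\propto v$.

Integrate out the fields that are massive at $v=0$. The resulting theory has the symmetry $G_S\times U(1)_{\Bh}\times U(1)_N\times P$. It contains the MSSM, the vector-like families $\Psi_L,\psi_R,\bar\chi_L,\bar\chi_R$, the field $\sigma$, and the combination $\rho$ of $\rho_1$ and $\rho_2$ that solves the sliding condition. Its symmetries forbid kinetic mixing between the MSSM and the vector-like families. Together with eq.~(6), they restrict the renormalizable superpotential to the form
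\begin{equation}
W_{\rm MSSM}+\rho\,\bar\chi_L\Psi_L+\sigma\,\bar\chi_R\psi_R+\Psi_L\psi_RH_{u,d}\,.
\end{equation}

We say that an operator has order $n$ if its coefficient is proportional to $M^{-n}$. A superpotential term with $p$ fields has $n\ge p-3$, and a $D$-term has $n\geq p-2$. By dimensional analysis, a graph whose vertices have total order $n$ contributes $O(v^{n-2}/M^n)$, times logarithms, to the $D$-terms of eq.~(1). We must show that $n\ge4$.

The renormalizable interactions conserve two further charges in perturbation theory. One is $B_0$, the baryon number carried by MSSM fields alone. The other is $N_L$, the part of $N$ carried by $\rho$ and $\bar\chi_L$. By conservation of $\Bh$ and $N$, the coefficient of either $D$-term in eq.~(1) has the phase of $(\sigma\rho^\dagger)^2$. The non-renormalizable vertices of a contributing graph must therefore have in total
\begin{equation}
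B_0=1,\qquad N_L=-2 .
\end{equation}

\emph{No single operator of order 1 or 2 has $|B_0|=1$.} Take $B_0=1$. Such an operator has at most five fields. Three are light quarks and, by $P$, exactly one more is a matter field, which is colorless. Colorless matter fields have $\Bh=0$ or $\pm\frac12$. To conserve $\Bh$, this field must have $\Bh=-\frac12$ and the fifth field must be $\sigma$. The operator is then a superpotential term, and $N$ requires the colorless field to lie in $\bar\chi$. But the colorless components of $\bar\chi$ have $\Bh=0$ or $+\frac12$.

\emph{No two operators of order 1 satisfy eq.~(13).} Each has at most four fields, so $|B_0|\le\frac23$ by color and the previous step. They would need $B_0=\frac23$ and $B_0=\frac13$. The first contains two light quarks, a further colored field and, by $P$, a fourth matter field. It is thus a quartic superpotential term, or its conjugate, without $\sigma$ or $\rho$. By $N$ it has no $\bar\chi$, so it has $N_L=0$. The second must then have $N_L=-2$ and $N=0$, which takes four fields with $N\ne0$. That leaves no room for its light quark.

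\emph{The total order is even.} Reverse the sign of every chiral superfield and let $\theta\to i\theta$. A Lorentz-invariant operator of order $n$ is multiplied by $(-1)^n$. The $D$-terms of eq.~(1), with a coefficient that transforms as $(\sigma\rho^\dagger)^2$, are unchanged.

Hence $n\geq4$, which proves (c).

This is a scaling law, and we have not computed the loop coefficients. The tree-level effect of non-minimal kinetic terms is easy to estimate. The lowest relevant $D$-terms are of the type
\begin{equation}
\frac{\sigma\rho^\dagger}{M_*^4}\,(\phi^j\!\cdot\Psi^\dagger)A\,\psi_k,\qquad
\frac{(\sigma\rho^\dagger s)^2}{M_*^8}\,\psi\psi\,\Psi^\dagger\!\cdot\Psi^\dagger .
\end{equation}
Suppose the VEVs appearing here are all of order $\epsilon M_*$. The first term, used twice in gauge boson exchange, gives $\epsilon^8$ times the usual gauge-mediated amplitude. The second gives the same order. For $\epsilon=\frac14$ this factor is about $10^{-5}$.

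\section*{6. Conclusions}

The mechanism of Babu and Barr moves proton decay in SUSY $SO(10)$ from dimension 5 to dimension 6. We have shown that it can be moved effectively to dimension 8, in four dimensions and with no relation imposed among the couplings. The new ingredient is a flavor symmetry that joins the families to the spinor Higgs field. It turns one vacuum equation into an exact splitting of all three families. To our knowledge, an exact splitting of this kind in a simple four-dimensional unified group had previously been either tuned$^{11}$ or assumed.$^{10}$

The model has one adjoint and no larger representation. The missing VEV, the massless doublets and the splitting of the families are all protected against superpotential operators of any dimension. The threshold correction computed in Appendix B is that of minimal $SU(5)$ in form, plus one logarithm. The resulting uncertainty in $\sin^2\theta_W$ lies within the range found in ref.~2, but it is not appreciably smaller.

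The construction has costs. It needs a large auxiliary symmetry and many singlets. The fermion mass hierarchies and the neutrino mass scale are inputs, and we have not treated supersymmetry breaking. The one-loop coefficient of the unified coupling is $b=23$, against 37 for the fields of ref.~2, but several complete multiplets lie below $M_{GUT}$. With coefficients of order one, perturbativity and the top Yukawa coupling both call for a cutoff only a few times $a$. Perturbativity also limits how small $m/M$ can be made. The proton is not exactly stable.

The result does show that tree-level proton decay is not a necessary consequence of natural four-dimensional unification. A null result in $p\to e^+\pi^0$, even well beyond the lifetime usually inferred from $M_{GUT}$, would not by itself require fine-tuning or extra dimensions.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
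\section*{Appendix A}

We first solve one point in the space of couplings, and then show that the solution persists when all allowed terms are added. With $C\equiv\phi^0\!\cdot\Psi$, take
\begin{align}
W_0={}&\lambda\,{\rm tr}\big(\tfrac14A^4-\tfrac12a^2A^2\big)
+\bar\chi\cdot(\rho_1+\rho_2A^2)\Psi+\sigma(\phi^j\!\cdot\bar\chi)A\psi_j\nonumber\\
&+(\phi^0\!\cdot\bar\chi)E+S_E\bar CE+\bar C'(s_1+zA)C+\bar C(s_2+zA)C'\nonumber\\
&+HCD_1+H\bar C\bar D_1+z\bar D_2D_1+zs_0^2\bar D_1D_2+\bar D_2AD_2\nonumber\\
&+\sum_{I=1}^9S_IO_I+\sum_{I=1}^6S'_IO'_I .
\end{align}
The trace is in the vector representation, and elsewhere $A$ acts as a generator on spinors. The invariants are
\begin{align}
O_I:\quad&\phi^0\!\cdot\phi^0-s_0^2,\quad \phi^i\!\cdot\phi^j-\delta^{ij}s_0^2,\quad z^2-s_0^2,\quad(\bar C\Psi)\cdot(\bar C\Psi)-s_0^2,\nonumber\\
O'_I:\quad&\phi^0\!\cdot\phi^i,\quad \bar CA(\phi^i\!\cdot\Psi).
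\end{align}
All $F$-terms vanish at
\begin{gather}
A=aT,\qquad s_0=z=u,\qquad\phi^\alpha_\beta=u\,\delta^\alpha_\beta,\qquad c=\bar c=\sqrt u,\nonumber\\
s_1=s_2=ua,\qquad\rho_1=-a^2\rho_2 ,
\end{gather}
with $a,u,\rho_2,\sigma$ positive. The $SO(10)$ and $O(4)$ $D$-terms vanish there. The three Fayet--Iliopoulos terms fix $\sigma$, $\rho_2$ and $u$. The VEVs of $s_0,\rho_2,\sigma$ break the three $U(1)$'s, those of $\phi$ break all generators of $O(4)$, and those of $A,\Psi_0,\bar C$ break $SO(10)$ to $G_S$. In eq.~(6) we have $m_L=-a^2\rho_2$ and $m_R=\sigma ua\,{\bf 1}$.

\medskip\noindent{\bf Charged fields.}
A component of $A$ that connects the eigenvalues $x$ and $y$ of $\VEV A$ gets a mass proportional to $\lambda(x^2+xy+y^2-a^2)$ from $w(A)$. The $SU(4)$ adjoint, which contains the color octet, has a mass $M_8\propto\lambda a^2$. The $SU(2)_L$ triplet and the singlet along $T$ have mass $2M_8$. The other components get no mass from $w$. Among them, the $(3,2,-\frac56)$ and its conjugate are eaten by gauge bosons of mass $M_X$.

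The fields $\bar\chi_0$ and $E$ pair with mass $u$. For $r=Q,u^c,e^c$ the remaining $\kappa$-even block has rows $(A,\bar C,\bar C')$ and columns $(A,\Psi_0,C')$:
\begin{equation}
{\cal M}_r=\begin{pmatrix}\mu_r&0&n_2p\\0&0&n_2t_r\\ n_1p&n_1t_r&0\end{pmatrix},
\qquad n_1=u^2a,\quad n_2=ua,\quad t_r=1+T_r .
\end{equation}
Here $t_r=(1,0,2)$ and $|\mu_r|=(0,M_8,0)$. The number $p\propto c/a$ is the same for the three values of $r$, because the spinor VEVs preserve $SU(5)$. Each matrix has rank two, and its null vector $(-t_r,p,0)$ is the Goldstone mode. The product of the nonzero masses, $\det'$, and the corresponding gauge boson mass are
\begin{equation}
{\det}'{\cal M}_r=n_1n_2\,(p^2+t_r^2),\qquad M_{V,r}^2=M_X^2\,(p^2+t_r^2).
\end{equation}
For $r=d^c,\ell$ the first row and column are absent. The determinant then has magnitude $n_1n_2t_r^2$, with $t_r=2,1$.

In the $\kappa$-odd block, eq.~(8) holds with $k\propto uc$, $\bar k\propto\bar c$, $m_3=a$, $m_4=u$, $\bar m_4=u^3$ and $m_5=0$. All triplets and two pairs of doublets are massive. For $r=Q,u^c,e^c$ only the lower $2\times2$ block occurs, and its determinant is $-m_4\bar m_4\neq0$.

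\medskip\noindent{\bf Neutral fields.}
Use the complexified gauge group to hold $s_0,\rho_2,\sigma$ fixed, to set $c=\bar c$ and $\phi^0_i=0$, and to make $\phi^j_i$ symmetric. Apart from $A$, the class I fields then have 18 neutral components $x$. Twelve are $P$-even,
\[
\phi^0_0,\quad\phi^j_i,\quad z,\quad c,\quad s_1,\quad s_2,\quad\rho_1 ,
\]
and six are $P$-odd, namely $\phi^j_0$ and the $\nu^c$ in $\Psi_i$.

Let $y$ denote the 18 fields $S_I$, $S'_I$ and the neutral components of $\bar C',C',\bar\chi_0$. The matrix $J=\partial^2W_0/\partial y\,\partial x$ is triangular with nonzero diagonal. The $S_I$ fix $\phi^0_0,\phi^j_i,z,c$. The fields $\bar C',C',\bar\chi_0$ fix $s_1,s_2,\rho_1$. The $S'_I$ fix $\phi^j_0$ and then the $\nu^c$.

Call the other neutral fields $\zeta$. The $xx$ and $x\zeta$ blocks of the mass matrix vanish, so its determinant is
\begin{equation}
\pm(\det J)^2\,\det\frac{\partial^2W_0}{\partial\zeta\,\partial\zeta}.
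\end{equation}
The last matrix is block diagonal. The two singlets of $A$ have masses $M_8$ and $2M_8$. The pair $(E,S_E)$ has mass $\bar c$, and the pairs $(\bar\chi_i,\psi_i)$ have mass $\sigma ua$. The Dirac matrix of the neutral $D$'s has determinant $-m_4\bar m_4$. All neutral fields are therefore massive.

\medskip\noindent{\bf The general superpotential.}
Now add all allowed terms, keeping the class II fields at zero and $A=aT$. The single equation for $a$ has a simple root at $W_0$, so this root persists. The $F$-terms of charged or $P$-odd fields vanish by symmetry.

There is no term whose only class II field is $E$, by rule (ii). The same holds for each $D$ and $\bar D$, by $\kappa$ and rule (ii). A term whose only class II field is $S_E$ consists of $S_E\rho$ times an odd invariant of $A$. Every odd invariant is a multiple of the Pfaffian, which vanishes together with its first derivatives at $A=aT$.

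Only the twelve equations for the $P$-even $y$ remain, in twelve unknowns. Since $J$ is invertible, the implicit function theorem gives a solution for every allowed $W$ close to $W_0$ near the point (A.3). The $D$-terms can be cancelled in the same way by moving along the complexified gauge orbit, because their Jacobian there is the mass matrix of the broken gauge bosons.

A small perturbation cannot lower the rank of a mass matrix, so no new massless field appears. The MSSM fields stay exactly massless by section 3. This proves the statement about the vacuum and spectrum in (a). The only conditions used are that certain determinants, analytic in the couplings, do not vanish.

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B}

We compute the one-loop superheavy threshold correction for the terms of eq.~(A.1), with arbitrary coefficients and canonical kinetic terms. Other allowed operators will modify the masses, and we do not include them. As in ref.~2,
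\begin{equation}
\Delta\sin^2\theta_W=\frac{\alpha}{30\pi}\sum_j\beta_j\ln M_j,\qquad\beta=5b_1-12b_2+7b_3 .
\end{equation}
For chiral fields, with complex representations counted together with their conjugates,
\[
\begin{array}{c|cccccccc}
&Q&u^c&e^c&d^c&\ell&(8,1,0)&(1,3,0)&(3,2,-\frac56)\\ \hline
\beta&-21&15&6&9&-9&21&-24&3
\end{array}
\]
A massive vector multiplet counts as $-2$ chiral multiplets.

No null vector has a component along $\bar\chi_0$ or $E$. This pair therefore contributes a common factor to each product of masses, and drops out. By eq.~(A.5), the chiral and vector fields with $r=Q,u^c,e^c$ combine to give $\ln(n_1n_2/M_X^2)$. This does not depend on $r$, so it drops out too. A cancellation of the same kind was found by Babu, Pati and Tavartkiladze.$^6$ The $Q,u^c,e^c$ components of the $D$'s also have equal determinants.

The $\kappa$-even doublets and triplets contribute $9\ln4$. The $\kappa$-odd ones contribute $9\ln M_{\rm eff}$, where
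\begin{equation}
M_{\rm eff}=\frac{|k\bar km_3|}{(|k|^2+|m_4|^2)^{1/2}\,(|\bar k|^2+|\bar m_4|^2)^{1/2}} .
\end{equation}
The octet, the weak triplet and the $X$ bosons contribute $21\ln M_8-24\ln2M_8-6\ln M_X$. The vector-like families contribute $30\ln|\det m_R/m_L^3|$. The sum is
\begin{equation}
\Delta\sin^2\theta_W=\frac{\alpha}{10\pi}\ln\frac{M_{\rm eff}^3}{4M_X^2M_8}
+\frac{3\alpha}{\pi}\ln\frac{|\det m_R|^{1/3}}{|m_L|}.
\end{equation}

The first term has the form familiar from minimal $SU(5)$,$^{19}$ with a coefficient of $2.5\times10^{-4}$. Here, however, $M_{\rm eff}$ is not bounded by proton decay. The second term has a coefficient of $7.5\times10^{-3}$. Its argument is a ratio of masses that come from operators of the same dimension. Unlike the ratio $\delta$ of section 1, it has nothing to do with the suppression of proton decay. For logarithms of order one, eq.~(B.3) lies in the range $3\times10^{-3}$ to $10^{-2}$ estimated in ref.~2.

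Finally we estimate the unified coupling. Take unit coefficients and $a\sim u\sim\sigma\sim\rho_2\sim\epsilon$. The superheavy fields lower $\alpha_3^{-1}(M_*)$ from its MSSM value by $(2\pi)^{-1}\sum_jb_3^j\ln(M_*/M_j)$. In units of $\ln(1/\epsilon)$ the contributions to the sum are
\[
\begin{array}{l|r}
\text{vector-like families}&36\\
\bar\chi_0,\ E&4\\
\kappa\text{-even block, with its gauge bosons}&14\\
\kappa\text{-odd block}&15\\
\text{octet and }X\text{ bosons}&2
\end{array}
\]
Hence
\begin{equation}
\alpha_3^{-1}(M_*)\simeq25-\frac{71}{2\pi}\ln\frac1\epsilon .
\end{equation}
This is about 9 for $\epsilon=\frac14$, and the coupling becomes strong for $\epsilon$ much below $0.15$. The value $\epsilon=\frac14$ also allows the top Yukawa coupling to come from eq.~(9) with a coefficient of a few.

\section*{References}
\begin{enumerate}
\item Super-Kamiokande Collaboration, K. Abe et al., Phys. Rev. D90, 072005 (2014); A. Takenaka et al., Phys. Rev. D102, 112011 (2020).
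\item K.S. Babu and S.M. Barr, Phys. Rev. D48, 5354 (1993), hep-ph/9306242.
\item S. Dimopoulos and F. Wilczek, NSF-ITP-82-07 (unpublished).
\item Z. Chacko and R.N. Mohapatra, hep-ph/9808458.
\item K.S. Babu and S.M. Barr, hep-ph/0201130.
\item N. Maekawa, Prog. Theor. Phys. 106, 401 (2001); K.S. Babu, J.C. Pati and Z. Tavartkiladze, arXiv:1003.2625.
\item G. Dvali, Phys. Lett. B287, 101 (1992); G. Dvali, M. Ettengruber, A. Jankowsky and T. Zhang, arXiv:2611.03783.
\item L.J. Hall and Y. Nomura, Phys. Rev. D64, 055003 (2001); K. Agashe and G. Servant, Phys. Rev. Lett. 93, 231805 (2004); A. M\"utter, M. Ratz and P.K.S. Vaudrevange, arXiv:1606.02303; Y. Kawamura, K. Kojima and T. Yamashita, arXiv:2608.24050.
\item S.M. Barr and X. Calmet, arXiv:1404.4594; A.E. Faraggi, M. Paraskevas, J. Rizos and K. Tamvakis, arXiv:1405.2274.
\item Z. Berezhiani, I. Gogoladze and A. Kobakhidze, hep-ph/0104288.
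\item B. Fornal and B. Grinstein, arXiv:1706.08535.
\item E. Witten, Phys. Lett. 105B, 267 (1981); S.M. Barr, hep-ph/9705266; N. Maekawa and T. Yamashita, hep-ph/0305116.
\item G. Dvali, Phys. Lett. B324, 59 (1994).
\item M.B. Green and J.H. Schwarz, Phys. Lett. 149B, 117 (1984); M. Dine, N. Seiberg and E. Witten, Nucl. Phys. B289, 589 (1987).
\item S.M. Barr and S. Raby, Phys. Rev. Lett. 79, 4748 (1997).
\item G. Dvali and S. Pokorski, Phys. Lett. B379, 126 (1996); Z. Chacko and R.N. Mohapatra, Phys. Rev. Lett. 82, 2836 (1999).
\item M. Gell-Mann, P. Ramond and R. Slansky, Rev. Mod. Phys. 50, 721 (1978); P. Langacker, G. Segr\`e and H.A. Weldon, Phys. Lett. 73B, 87 (1978).
\item M.T. Grisaru, W. Siegel and M. Ro\v{c}ek, Nucl. Phys. B159, 429 (1979); N. Seiberg, Phys. Lett. B318, 469 (1993).
\item J. Hisano, H. Murayama and T. Yanagida, Nucl. Phys. B402, 46 (1993).
\end{enumerate}

\end{document}
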